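\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{deff}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hL}{\hat\Lambda}
\newcommand{\hJ}{\hat J}
\newcommand{\hr}{\hat r}
\newcommand{\hp}{\hat p}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\mck}{\mathcal{K}}
\newcommand{\mcn}{\mathcal{N}}
\newcommand{\mce}{\mathcal{E}}

\title[The Bull's-Eye Pattern of Proteus Mirabilis]
{The Bull's-Eye Pattern in {\it Proteus Mirabilis} Swarm-Colony Development}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

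\begin{abstract}
We prove that an age-structured model for the swarming of {\it Proteus mirabilis} produces a bull's-eye pattern. In two open ranges of parameters, a circular inoculum develops infinitely many concentric terraces through alternating phases of swarming and consolidation. The colony stays bounded if an explicit amplification factor is less than $3$ and spreads indefinitely if it is greater than $3$. In the latter case the terraces select, up to a small error, a width that does not depend on the inoculum, and there is an exactly periodic planar front.
\end{abstract}

\maketitle

\section{Introduction}

A colony of the bacterium {\it Proteus mirabilis} does not spread over agar at a steady pace. Its edge advances, halts, and advances again, and every cycle leaves a terrace behind. The outcome is a bull's-eye of equally wide rings formed at equal intervals \cite{Rauprich}. Two kinds of cells take part. {\it Swimmer cells} divide but do not move on the surface. In a certain window of densities some of them turn into {\it swarmer cells}, which elongate without dividing. Swarmers migrate wherever their biomass exceeds a threshold, and at a definite age they break up into swimmers.

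Esipov and Shapiro \cite{ES} proposed that this life cycle is the clock behind the pattern. We study the version of their model due to Ayati \cite{Ayati1,Ayati2}. With $v=v(t,x)$ the density of swimmers and $u=u(t,a,x)$ the density of swarmers of age $a$, it reads
\begin{align}
\partial_t u+\partial_a u&=\Delta_x\big(D(\Lambda)\,u\big)\ , && t>0\ ,\ a\in(0,A)\ ,\ x\in\R^N\ ,\label{1}\\
\partial_t v&=\big(g-\xi(v)\big)\,v+e^A\,u(t,A,x)\ , && t>0\ ,\ x\in\R^N\ ,\label{2}
\end{align}
where
\begin{equation}\label{3}
\Lambda(t,x):=\int_{a_0}^A e^a\,u(t,a,x)\,\rd a\ ,\qquad u(t,0,x)=\xi(v(t,x))\,v(t,x)\ ,
\end{equation}
and the inoculum consists of swimmers only:
\begin{equation}\label{4}
u(0,a,x)=0\ ,\qquad v(0,x)=v^0(x)\ .
\end{equation}
Time is scaled so that a swarmer of age $a$ has biomass $e^a$. It counts towards the motile biomass $\Lambda$ from age $a_0\ge0$ on and dedifferentiates at age $A$. The diffusivity $D$ vanishes below a threshold, which we scale to $1$. The constant $g$ is the growth rate of the swimmers, and the differentiation rate $\xi$ is supported in a window $[v_c,v_c+\ell]$. In \cite{Ayati1} one has $g=1$ and $D(\Lambda)=D_0(\Lambda-1)_+$.

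Evidence that models of this kind generate rings comes from simulations \cite{Ayati1,Ayati2,CMV,ES,FS} and, for a reduced system without age structure, from the asymptotic and numerical study \cite{MKK}. Rigorous work on the age-structured equations has dealt with the existence of solutions. Fr\'enod \cite{Frenod} treated non-degenerate diffusion. Lauren\c{c}ot and Walker allowed $D$ to vanish at $\Lambda=0$, first for Fickian diffusion \cite{LW1} and then with a drift term that includes \eqref{1} as a special form of motion \cite{LW2}. Their results do not cover a positive threshold, and the formation of regular patterns is explicitly left aside in \cite{LW1}. We know of no proof that such a model forms a bull's-eye.

This article gives such a proof. The decisive parameter is the biomass $K$ that the swarmers born on a unit area reach at age $A$, and its critical value is $K=3$. The reason is as follows. The swarmers born on a narrow ring of width $L$ spread at nearly the threshold density over a ring of width $KL$. They move inwards as well as outwards, so the newly colonized ring has width $(K-1)L/2$. For wider rings diffusion is too slow to achieve this gain, and a definite width is selected.

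Let us describe the main difficulty. The above picture presupposes that the swarmers of a terrace are born almost simultaneously. However, the swimmers left by the preceding swarm are unevenly distributed and reach the window at different times. Late swarmers may then keep the front moving after the early ones have stopped, which delays part of the next terrace. If these delays accumulated, the generations would eventually overlap, and the system has no comparison principle to rule this out. We show that swarming itself restores the synchrony by mixing the cohorts, right up to the free boundary where $D$ vanishes. In the mass coordinate, the share of each cohort solves an equation whose degeneracy is exactly that of the Laplacian on the sphere $\mathbb{S}^2$ acting on zonal functions. Moser's Harnack inequality on the sphere therefore gives a bound that is the same for all generations. It leads to invariant sets for the map which sends a terrace to its successor.

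Section~\ref{S2} contains the results. A single generation is analyzed in Section~\ref{S3}, and the theorems are proved in Section~\ref{S4}.

\section{Terraces}\label{S2}

Our hypotheses on the data are the following. Infima and suprema are always essential ones.

\begin{itemize}
\item[$(h_1)$] The function $D\in\mathcal{C}([0,\infty))$ vanishes on $[0,1]$. Its restriction to $[1,\infty)$ is $\mathcal{C}^\infty$-smooth with $D'>0$ and $D'(1)=1$. We put $\Phi(y):=yD(y)$.

\item[$(h_2)$] We have $\xi(v)=g\,\xi_*(v-v_c)$ with $g,v_c\ge1$, where $\xi_*\in\mathcal{C}^1(\R)$ takes values in $(0,1)$ on $(0,\ell)$ and vanishes elsewhere. The number $m:=\int_0^\ell \xi_*/(1-\xi_*)\,\rd y$ satisfies $me^{a_0}<1<me^A$.

\item[$(h_3)$] The function $v^0$ on $\R^2$ is radial and vanishes outside the disc $\{|x|<R_0\}$. On this disc, $0<\inf v^0\le\sup v^0<v_c$.
\end{itemize}

\noindent The condition $D'(1)=1$ only fixes the unit of length. Let $V$ solve $V'=(g-\xi(V))V$ with $V(0)=v_c$, and let $\delta$ be the time at which $V=v_c+\ell$. Then $\delta$ is comparable to $1/(gv_c)$, and $\int_0^\delta\xi(V)V\,\rd t=m$. We set
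\begin{equation}\label{K}
B(t):=e^{A-t}\,\xi(V(t))\,V(t)\ ,\qquad K:=\int_0^\delta B(t)\,\rd t\in\big[me^{A-\delta},me^A\big]\ .
\end{equation}

\begin{deff}\label{D1}
A weak solution to \eqref{1}-\eqref{4} is a pair $(u,v)$ of non-negative, locally bounded functions with the following properties. On bounded time intervals $u$ has bounded support, and $u=0$ for $a>t$. For each $t_0\ge0$, the function $t\mapsto u(t,t-t_0,\cdot)$ is weakly-$*$ continuous on $[t_0,t_0+A]$, starts from the value given by \eqref{3}, and solves $\partial_t\rho=\Delta(D(\Lambda)\rho)$ in the sense of distributions. For a.e.\ $x$, the function $v(\cdot,x)$ is locally Lipschitz continuous and solves \eqref{2}, \eqref{4}.
\end{deff}

\begin{deff}\label{D2}
Let $N=2$ and $\eta>0$. A weak solution is $\eta$-terraced if there are radii $R_0<R_1<R_2<\dots$ and times $0<t_1^-<t_1^+<t_2^-<\dots$ tending to infinity such that, for all $n\ge1$:
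\begin{itemize}
\item[(i)] The colony $\{v+\int_0^A u\,\rd a>0\}$ is a disc at all times. Its radius grows from $R_{n-1}$ to $R_n$ during the swarming phase $[t_n^-,t_n^+]$, and $D(\Lambda)\equiv0$ during the consolidation phase $[t_n^+,t_{n+1}^-]$.
\item[(ii)] $|t_n^+-t_n^--\ln K|\le\eta$ and $|t_{n+1}^--t_n^--A-g^{-1}\ln v_c|\le\eta$.
\item[(iii)] $|g^{-1}\ln v(t,x)-(t-t_n^+)|\le\eta$ for $t\ge t_n^+$ and $R_{n-1}<|x|<R_n$.
\end{itemize}
An $\eta$-terraced periodic front of width $L$ is a weak solution to \eqref{1}-\eqref{3} for $N=1$ and all $t\in\R$ which satisfies (i)--(iii) for $n\in\mathbb{Z}$, with half-lines instead of discs and $R_n=nL$, and which is invariant under a shift $(t,x)\mapsto(t+\Pi,x+L)$ with $\Pi>0$.
\end{deff}

By (iii), the graph of $g^{-1}\ln v$ stays close to a circular staircase forever. The cycle time in (ii) involves neither $D$ nor $a_0$, in agreement with the computations in \cite{Ayati1}.

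For the first theorem we fix $D$, $\xi_*$, $a_0$, $A$ and put $K_0:=me^A$. Given $L>0$, let $\mcf(L)$ be the right endpoint of the support, at time $\ln K_0$, of the solution to the Stefan problem
\[
\partial_t\Lambda=\partial_x^2\Phi(\Lambda)+\Lambda\ ,\qquad \Lambda(0)=\one_{(-L,0)}\ .
\]
We shall see that $\mcf$ has exactly one positive fixed point $L_*$ if $K_0>3$.

\begin{thm}\label{T1}
Suppose $(h_1)$, $(h_2)$, and $K_0\ne3$. Given $\eta\in(0,1)$ and $M\ge1$, let $g$ and $v_c$ be sufficiently large. Then the following holds for every $v^0$ satisfying $(h_3)$ with $R_0\le M$ and $\sup v^0\le M\inf v^0$.
\begin{itemize}
\item[(a)] Problem \eqref{1}-\eqref{4} in $\R^2$ has a global radial weak solution, and every such solution is $\eta$-terraced.
\item[(b)] If $K<3$, then $(R_n)$ is bounded. If $K>3$, then
\[
|R_n-R_{n-1}-L_*|\le\eta L_*\quad\text{for all large } n\ .
\]
\item[(c)] If $K>3$, then there is an $\eta$-terraced periodic front whose width $L$ satisfies $|L-L_*|\le\eta L_*$.
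\end{itemize}
\end{thm}

Here the swimmers grow faster than the swarmers. The second theorem treats equal growth rates, as in \cite{Ayati1}. It applies near the critical value, where the width can be computed. Note that, for fixed $v_c$, the number $K$ is proportional to $e^A$ and can thus be adjusted through $A$.

\begin{thm}\label{T2}
Suppose $(h_1)$, $(h_2)$ with $g=1$ and fixed $D$, $\xi_*$, $a_0$, and assume that
\begin{equation}\label{flat}
y\,\xi_*'(y)/\xi_*(y)\to\infty\quad\text{as } y\searrow0\ .
\end{equation}
Given $\eta\in(0,1)$ and $M\ge1$, there is $\ve_0>0$ with the following property. Let $\ve_1\in(0,\ve_0)$, let $v_c$ be sufficiently large, and let $\ve_1\le v_c\,|K-3|\le\ve_0$. Then assertions (a)--(c) of Theorem~\ref{T1} hold with
\[
L_*:=\sqrt{3\,(K-3)/11}\qquad(K>3)
\]
for every $v^0$ satisfying $(h_3)$ with $R_0^2\le M|K-3|$ and $\ln(\sup v^0/\inf v^0)\le M|K-3|$.
\end{thm}

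Condition \eqref{flat} holds for the usual $\mathcal{C}^\infty$ bump function. Remark~\ref{R} lists what the two theorems leave open.

\section{A Single Generation}\label{S3}

From now on either $N=2$, $r=|x|$, and the solutions are radial, or $N=1$ and $r=x$. An {\it annulus} is a set $\{r_-<r<r_+\}$, understood as a disc if $N=2$ and $r_-=0$. Solutions, subsolutions, and supersolutions of scalar equations are bounded and weakly-$*$ continuous in time, and the equations hold in the sense of distributions. Solutions have bounded support.

\subsection{Preliminaries}

The first lemma rests on the classical duality method, see e.g.\ \cite{ACP}.

\begin{lem}\label{Llin}
Let $d=d(t,x)\ge0$ be bounded and measurable, and consider
\begin{equation}\label{lin}
\partial_t\rho=\Delta(d\rho)\ ,\qquad t\in[0,t^\sharp]\ .
\end{equation}
\begin{itemize}
\item[(a)] If $\partial_t\rho\le\Delta(d\rho)+f$ with $f$ bounded and $\rho_+$ has bounded support, then $\|\rho_+(t)\|_1\le\|\rho_+(0)\|_1+\int_0^t\|f_+\|_1\,\rd t'$.
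\item[(b)] If $d$ is continuous and $P\ge0$ is a supersolution with bounded support, then \eqref{lin} has a solution with $\rho(0)=kP(0)$ for each bounded function $k$.
\item[(c)] If $d$ is radial, $P\ge0$ and $\rho$ are radial solutions, and $\rho(0)=kP(0)$ with $k$ bounded and non-decreasing in $r$, then $\rho(t)=\hat kP(t)$, where $\hat k$ is non-decreasing in $r$ and $\inf k\le\hat k\le\sup k$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Omega$ be a large ball. Choose smooth $d_n\ge1/n$ with $\|d_n-d\|_{L_2((0,t^\sharp)\times\Omega)}=O(1/n)$, radial if $d$ is radial, and uniformly convergent if $d$ is continuous. Given $\chi\in\mathcal{C}_c^\infty(\Omega)$ with $0\le\chi\le1$, solve $\partial_t\vp+d_n\Delta\vp=0$ backwards from $\vp(t)=\chi$, with $\vp=0$ on $\partial\Omega$. Then $0\le\vp\le1$, and multiplication by $\Delta\vp$ gives $\iint d_n|\Delta\vp|^2\le\|\nabla\chi\|_2^2$. We test the inequality in (a) with $\vp$. The boundary term has a favorable sign since $\rho\le0$ near $\partial\Omega$, so that
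\[
\int\rho(t)\chi\le\int\rho(0)\vp(0)+\iint f\vp+O(n^{-1/2})\ .
\]
This proves (a). Let $S_n(t)$ be the solution operator of the Dirichlet problem for \eqref{lin} with $d_n$ instead of $d$, so that $\int\rho(0)\vp(0)=\int\chi\,S_n(t)\rho(0)$. The above inequality shows that $S_n(t)\rho(0)\to\rho(t)$ weakly as measures if $\rho$ is a solution. Applied to $-P$, it shows that every limit point of $S_n(t)(kP(0))$ is bounded in modulus by $\|k\|_\infty P(t)$. If $d_n\to d$ uniformly, we may pass to the limit in the equation and obtain (b).

In (c), let $\lambda\in\R$. The function $(k-\lambda)P(0)$ changes sign at most once, from negative to positive. By Sturm's theorem on sign changes so does its image under $S_n(t)$, and hence so does the weak limit $\rho(t)-\lambda P(t)$. Together with (a), this gives (c).
\end{proof}

Let $\nu\ge0$ be bounded. Part (a) and Gronwall's lemma yield the comparison principle for $\partial_t\rho=\Delta(d\rho)+(1-\nu)\rho$. Taking a difference quotient of $\Phi$ for $d$, they also yield it for
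\begin{equation}\label{stefan}
\partial_t\Lambda=\Delta\Phi(\Lambda)+(1-\nu)\Lambda\ .
\end{equation}
We use the following classical facts on this Stefan problem. For an initial value with values in $[0,1]$ and bounded support there is a solution. The energy estimates bound $p:=\Phi(\Lambda)$ in $L_\infty(W_2^1)$ and $\partial_tp$ in $L_2$ (cf.\ \cite[Ch.~V, \S9]{LSU}), and $p$ is continuous \cite{DiB}. By comparison with plane fronts, the distance by which the support advances in a given time is bounded independently of the initial value. If $\nu=0$, then \eqref{stefan} is uniformly parabolic in any open set where $\Lambda\ge1$, and $\Lambda$ is smooth there.

\medskip

A {\it terrace} is an annulus $T=\{R-L<r<R\}$ together with a bounded function $s=s(r)$ on $T$ with $\inf s=0$. The latter is the delay with which the swimmers enter the window. We put
\[
\sigma:=\sup s+\delta\ ,\qquad \tau:=\tfrac14\ln K\ ,\qquad \alpha:=L/R\ \text{ if } N=2\ ,\qquad\alpha:=0\ \text{ if } N=1\ ,
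\]
and always assume that $\sigma<\tau$ and $L\le\bar L$. The positive constants $c$, $C$ depend only on $D$, $\bar L$, and a compact subset of $(1,\infty)$ containing $K$. In particular, they do not depend on $R$, $s$, $g$, or the shape of $B$.

Let the first swarmers be born at time $-A$. For $b\in[0,\sigma]$ we describe the cohort which dedifferentiates at time $b$ by $\rho_b(t):=e^{A-b}u(t,t-b+A)$. As we shall see in Lemma~\ref{Lred}, this leads to the following problem for a bounded family $\rho_b\ge0$:
\begin{equation}\label{G}
\begin{split}
&\partial_t\rho_b=\Delta\big(D(\Lambda)\rho_b\big)\ \text{ on }[-4\tau,b]\ ,\qquad \rho_b(-4\tau)=B(b-s)\,e^{-s}\,\one_T\ ,\\
&\Lambda(t)=e^t\,P_{t_+}(t)\ ,\qquad P_b:=\int_b^\sigma\rho_{b'}\,\rd b'\ .
\end{split}
\end{equation}
With $q(t):=e^t\rho_t(t)$ for $t>0$ and $q(t):=0$ for $t\le0$, it implies
\begin{equation}\label{Lam}
\partial_t\Lambda=\Delta\Phi(\Lambda)+\Lambda-q\ ,\qquad\Lambda(-4\tau)=e^{-s}\,\one_T\ .
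\end{equation}
We denote by $\hL$ the solution to \eqref{Lam} on $[-4\tau,\tau]$ with $q=0$, and mark the objects associated with it by a hat. Then $\Lambda\le\hL\le Ke^t$, and $\Lambda=\hL$ for $t\le0$.

\subsection{Swarming}

Following the usual practice for Stefan problems \cite{FK}, we integrate in time. The functions
\[
W(t):=\int_{-4\tau}^te^{-t'}p(t')\,\rd t'\ ,\qquad w(t):=\Lambda(t)+\int_0^te^{t-t'}q(t')\,\rd t'
\]
satisfy
\begin{equation}\label{W}
\Delta W(t)=e^{-t}w(t)-Ke^{-s}\,\one_T\ .
\end{equation}

\begin{lem}\label{Lsupp}
Let $\Lambda$ solve \eqref{Lam} up to a time $t^\sharp\le\tau$ with $q=\nu\Lambda$, where $\nu\ge0$ is bounded and vanishes for $t<0$. For $t\in[-3\tau,t^\sharp]$ there is an annulus $J(t)=\{r_-(t)<r<r_+(t)\}\supset T$ of width at most $CL$, non-decreasing in $t$, outside of which $W(t)$ and $w(t)$ vanish. In $J(t)$ we have $w(t)\ge1$ and $\Lambda(t)\ge\exp(-\int_0^t\nu\,\rd t')$.
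\end{lem}

\begin{proof}
By \eqref{W}, $W(t)$ is subharmonic outside $T$. Hence it is non-decreasing for $r<R-L$ and, having bounded support, non-increasing for $r>R$. Up to a null set, $J(t):=T\cup\{W(t)>0\}$ is therefore an annulus, and $w(t)=0$ outside of it by \eqref{W}.

For a.e.\ $x\in J(t)$ there is $t'\le t$, taken from a fixed countable set, with $\Lambda(t',x)\ge1$. This is clear where $W(t)>0$. On $T$ it holds with $t'=-3\tau$, because $\min\{1,Ke^{t-s}\}\one_T$ is a subsolution for $t\le0$. Next, $\min\{1,\Lambda(t')\}\exp(-\int_{t'}^t\nu)$ is a subsolution for $t\ge t'$, since $\Phi$ vanishes on $[0,1]$. Thus $\Lambda(t,x)\ge\exp(-\int_{t'}^t\nu)$ and $\int_{t'}^t\nu\Lambda\ge1-\exp(-\int_{t'}^t\nu)$, which gives both lower bounds. Finally, $|J(t)|\le\int w(t)\le C|T|$ bounds the width.
\end{proof}

As in Hele-Shaw flow \cite{Richardson}, \eqref{W} implies the conservation of harmonic moments:
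\begin{equation}\label{mom}
\int_{J(t)}w(t)\,H\,\rd x=K\int_Te^{t-s}H\,\rd x
\end{equation}
for $H=1$, for $H=x$ if $N=1$, and for $H=\ln r$ if $N=2$ and $r_-(t)>0$.

For an annulus $J$, let $\psi_J$ solve $-\Delta\psi_J=1$ in $J$ and vanish on and outside $\partial J$. The explicit formulas show that $\psi_J\le(r_+-r_-)(r_+-r)$ in $J$. If $N=1$ or $r_+\le Cr_-$, then $\psi_J$ is comparable to $(r-r_-)(r_+-r)$.

\begin{lem}\label{Lswarm}
(a) For $t\in[-3\tau,\tau]$ we have $\hL\le1+CL^2$ and $\hp(t)\le(1+CL^2)\psi_{\hJ(t)}$. The function $\hr_+$ is $CL$-Lipschitz, and $\hr_+(0)\ge R+cL$.

(b) There is $t_*\in\{-2\tau,0\}$ such that, on $[t_*-\tau/2,t_*]$, the function $\hr_-$ is $CL$-Lipschitz,
\begin{equation}\label{low}
\hp(t)\ge(1+CL^2)^{-1}\,\psi_{\hJ(t)}\ ,
\end{equation}
and, if $N=2$, either $\hr_-\equiv0$ or $\hr_-\ge cL$. If $\alpha$ is at most a small constant $\alpha_0$, then we may take $t_*=0$, and $\hr_-$ is $CL$-Lipschitz up to time $\tau$.
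\end{lem}

\begin{proof}
The initial value is a subsolution, so $\partial_t\hL\ge0$ and $-\Delta\hp\le\hL$. Hence $\hp(t)\le\|\hL\|_\infty\psi_{\hJ(t)}\le CL^2$, and the first two bounds follow. Let $t<t'$ and $y:=\hr_+(t')-\hr_+(t)$. Integrating \eqref{W} inwards from $\hr_+(t')$ and using the bound on $\hp$, we find
\[
cy^2\le\hat W(t',\hr_+(t))=\int_t^{t'}e^{-t''}\hp(t'',\hr_+(t))\,\rd t''\le C(t'-t)\,Ly\ .
\]
Thus $\hr_+$ is $CL$-Lipschitz. The same argument applies to $\hr_-$ if $N=1$, or as long as $\hr_-\ge cL$.

Inside $\hJ$ we have $\partial_t\hp/\Phi'(\hL)-\Delta\hp=\hL\ge1$. Let $J_t\subset\hJ(t)$, $t\in[t',t'+\tau']$, be annuli with endpoints affine in $t$, where $\tau'\ge c$ and $|\partial_t\psi_{J_t}|\le CL^2$. The maximum principle then gives
\begin{equation}\label{bar}
\hp(t)\ge\frac{t-t'}{\tau'}\ \frac{\psi_{J_t}}{1+CL^2}\ .
\end{equation}
With $J_t=T$ we obtain $cLy\le\hat W(0,R-y)\le C(\hr_+(0)-R+y)^2$ for $0\le y\le L/2$, the second inequality being due to \eqref{W}. Choosing $y$ as a small multiple of $L$ yields $\hr_+(0)\ge R+cL$.

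We next show that a small hole closes quickly. Let $N=2$ and $\hr_-(-2\tau)<\varrho L$ with $\varrho$ small. Using \eqref{bar} with $J_t=\{\varrho L<r<L\}$, we get $\hat W(-\tau,2\varrho L)\ge cL^2/|\ln\varrho|$. If $\hr_-(-\tau)>0$, then $\hat W(-\tau)$ vanishes near the origin, and \eqref{W} gives $\hat W(-\tau,2\varrho L)\le C\varrho^2L^2$. We fix $\varrho$ so small that these bounds are incompatible. Then either $\hr_-\ge\varrho L$ on $[-3\tau,-2\tau]$, and we put $t_*:=-2\tau$, or $\hr_-\equiv0$ on $[-\tau,0]$, and we put $t_*:=0$. If $\alpha$ is small, then $\hr_-\ge R-CL\ge L$ at all times. In that case, and if $N=1$, we put $t_*:=0$.

Finally, let $t''\in[t_*-\tau/2,t_*]$. By the Lipschitz bounds, we may apply \eqref{bar} on a short interval ending at $t''$, with $J_t$ obtained from $\hJ(t'')$ by moving its boundary inwards by $CL(t''-t)$. This gives \eqref{low} at time $t''$.
\end{proof}

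\subsection{Mixing}

We now come to the key estimate. It states that each cohort is spread over the whole swarm, wherever it was born. The proof uses the mass coordinate, which is familiar from the porous medium equation \cite{GMS}.

\begin{lem}\label{Lmix}
Let $\rho\ge0$ solve $\partial_t\rho=\Delta(D(\hL)\rho)$ on $[-4\tau,0]$ with an initial value supported in $T$, and let $\int\rho=K\int_Te^{-s}$. Then $\rho(t_*)=k\,e^{-t_*}\hL(t_*)$, where
\[
c\le k\le C\ ,\qquad|k(r)-k(r')|\le C\,(|r-r'|/L)^\gamma\quad\text{in }\hJ(t_*)
\]
for a constant $\gamma\in(0,1)$.
\end{lem}

\begin{proof}
The function $e^{-t}\hL$ solves the same equation and has the same mass. By comparison, $\rho=fe^{-t}\hL$ with $f\ge0$ bounded. Consider $t\in(t_*-\tau/2,t_*)$. Inside $\hJ(t)$ the coefficient $D(\hL)$ is smooth and positive, so $f$ is smooth there and
\[
\hL\,\partial_tf=\hp\,\Delta f+2\nabla\hp\cdot\nabla f\ .
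\]
Put $S:=2\pi r$ if $N=2$ and $S:=1$ if $N=1$, and define
\[
\mathcal{M}:=\int\hL\,\rd x\ ,\qquad y:=\frac1{\mathcal{M}}\int_{\hr_-}^r\hL\,S\,\rd r'\in(0,1)\ .
\]
Since $\partial_ry=S\hL/\mathcal{M}$ and $\partial_ty=S\partial_r\hp/\mathcal{M}$, the equation reads
\[
\partial_tf=\partial_y\big(\mathcal{A}\,y(1-y)\,\partial_yf\big)\ ,\qquad\mathcal{A}:=\frac{S^2\,\hp\,\hL}{\mathcal{M}^2\,y(1-y)}\ ,
\]
in the variables $(t,y)$. Lemma~\ref{Lswarm} shows that $c\le\mathcal{A}\le C$. Indeed, if $\hJ$ is a disc, then $S^2$, $\hp$, and $\mathcal{M}$ are comparable to $L^2y$, $L^2(1-y)$, and $L^2$, respectively. Otherwise $\mathcal{M}$ is comparable to $SL$, and $\hp$ to $L^2y(1-y)$.

We regard $f$ as a function on the unit sphere $\mathbb{S}^2$ which depends only on the height $2y-1$. Then $\partial_tf=\mathrm{div}_{\mathbb{S}^2}(\mathcal{A}\nabla_{\mathbb{S}^2}f)$ away from the poles. Points have zero capacity in dimension two, so there are cut-off functions $\chi_n\to1$ which vanish near the poles and satisfy $\|\nabla\chi_n\|_2\to0$. As $f$ is bounded, testing with $f\chi_n^2$ gives $\nabla f\in L_2$. Testing with $\vp\chi_n$ then shows that $f$ is a weak solution on the whole sphere. Its mean value is $1$. The assertion now follows from Moser's Harnack inequality and H\"older estimate for uniformly parabolic equations in divergence form with measurable coefficients \cite{Moser}.
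\end{proof}

Let $F$ be the distribution function of the dedifferentiation times, that is, $F(0)=0$ and
\begin{equation}\label{F}
F'(t):=\int_TB(t-s)\,e^{-s}\,\rd x\Big/\Big(K\int_Te^{-s}\,\rd x\Big)\ .
\end{equation}
Let $t>0$ with $F(t)<1$. Applying Lemma~\ref{Lmix} to multiples of $\rho_t$ and $P_t$, we obtain
\begin{equation}\label{kt}
(1-F(t))\,\rho_t(t_*)=F'(t)\,k_t\,P_t(t_*)\ ,\qquad C_0^{-1}\le k_t\le C_0\ ,
\end{equation}
where $k_t$ obeys the H\"older bound of that lemma. We extend $k_t$ by its boundary values to both sides of $\hJ(t_*)$. Both $\rho_t$ and $P_t$ solve the same linear equation up to time $t$. By comparison, every solution to \eqref{G} thus satisfies $q=\nu\Lambda$ with
\begin{equation}\label{nu}
\nu(t,x)=\kappa(t,x)\,\frac{F'(t)}{1-F(t)}\ ,\qquad C_0^{-1}\le\kappa\le C_0\ .
\end{equation}

Consider now any solution to \eqref{Lam} with $q=\nu\Lambda$ and $\nu$ of this form. Lemma~\ref{Lsupp} and the comparison principle give
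\begin{equation}\label{decay}
(1-F)^{C_0}\,\one_{J(t)}\le\Lambda(t)\le C\,(1-F)^{1/C_0}\ ,\qquad t\ge0\ .
\end{equation}
Hence $\int_0^\sigma q\,\rd t\le C$, and there is $c_1\in(0,1/2)$ such that $\Lambda\le1$ when $1-F\le c_1$. From then on nothing moves, and $J(t)$ is a fixed annulus $J$. We define the {\it deposit} $z$ and the {\it successor} $(T',s')$ of the terrace by
\[
z:=\int_0^\sigma e^{-gt}q(t)\,\rd t\ ,\quad T':=J\cap\{r>R\}=\{R<r<R+L'\}\ ,\quad s':=\frac1g\ln\frac{\sup_{T'}z}{z}\ .
\]
Since $\Lambda(\sigma)=0$ and $g\ge1$, we have $z\ge e^{-g\sigma}w(\sigma)$. Moreover, $\hJ(0)\subset J\subset\hJ(\sigma)$. Therefore
\begin{equation}\label{succ}
e^{-g\sigma}\le z\le C\ \text{ in }J\ ,\qquad cL\le L'\le CL\ ,\qquad0\le R+L'-\hr_+(0)\le CL\sigma\ .
\end{equation}

\subsection{Existence}

For $N=1$ we identify a terrace, up to translation, with the pair consisting of $L^2$ and the function $y\mapsto s(R-Ly)$ modulo constants. This is an element of the Hilbert space $X:=\R\times(L_2(0,1)/\R)$.

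\begin{prop}\label{Pex}
(a) Problem \eqref{G} has a solution.

(b) Let $N=1$, and let $\mck\subset X$ be a non-empty closed convex set of terraces with $\inf_\mck L>0$. Suppose that every solution to \eqref{G} for a terrace in $\mck$ yields a successor in $\mck$. Then some terrace in $\mck$ is a successor of itself.
\end{prop}

\begin{proof}
In this proof the constants may also depend on the given terrace or on $\mck$.

(a) Let $\mcn$ be the set of radial functions $\kappa(t,x)$ with values in $[C_0^{-1},C_0]$ which equal $1$ outside a fixed large ball and satisfy
\[
\|\kappa(t,\cdot+h)-\kappa(t)\|_1\le C'|h|^\gamma\ ,\qquad|h|\le1\ ,
\]
where $C'$ is large. This set is convex, weakly-$*$ compact, and metrizable. Mollification in $x$ shows:
\begin{itemize}
\item[$(*)$] if $\kappa_n\to\kappa$ in $\mcn$ and $(f_n)$ is bounded with $f_n(t)\rightharpoonup f(t)$ for every $t$, then $\kappa_nf_n\rightharpoonup\kappa f$.
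\end{itemize}

Given $\kappa\in\mcn$, define $\nu$ by \eqref{nu}. Let $\Lambda$ solve \eqref{Lam} with $q=\nu\Lambda$ while $F<1$, and put $\Lambda:=0$ afterwards. The coefficient $d:=D(\Lambda)$ is continuous and vanishes once $1-F\le c_1$. Until then, $e^{-t}(1-F)^{-C_0}\Lambda$ is a bounded supersolution to \eqref{lin}. Lemma~\ref{Llin}(b) therefore provides a bounded family of solutions $\rho_b$ to \eqref{lin} with the initial values in \eqref{G}. Let $\Psi(\kappa)$ be the convex set of all $\tilde\kappa\in\mcn$ such that
\begin{equation}\label{rel}
(1-F(t))\,\rho_t(t)=F'(t)\,\tilde\kappa(t)\,P_t(t)\quad\text{a.e.}
\end{equation}

This set is not empty. Indeed, \eqref{kt} holds, and $\{P_t(t)>0\}=J(t)$ for $F(t)<1$ by comparison with multiples of $\Lambda$. Define $\tilde\kappa(t)$ by \eqref{rel} on $J(t)$ if $F'(t)>0$, and put $\tilde\kappa:=1$ elsewhere. For $\lambda\in(0,1]$, the function $k_t$ differs by at most $C\lambda^\gamma$ from a difference of two non-decreasing functions of oscillation at most $C\lambda^{\gamma-1}$. By Lemma~\ref{Llin}, the same is true of $\tilde\kappa(t)$ on $J(t)$. The choice $\lambda=|h|$ shows that $\tilde\kappa\in\mcn$ for some $C'$ that does not depend on $\kappa$.

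The graph of $\Psi$ is closed. To see this, let $\kappa_n\to\kappa$. Along a subsequence, $\Lambda_n(t)$ converges weakly for every $t$ and $\Phi(\Lambda_n)$ converges strongly, by the energy estimates. The monotonicity of $\Phi$, property $(*)$, and uniqueness identify the limits as $\Lambda$ and $\Phi(\Lambda)$. Hence $D(\Lambda_n)\to D(\Lambda)$ strongly, and $\rho_{b,n}(t)\rightharpoonup\rho_b(t)$ for all $b$ and $t$, again by uniqueness. By $(*)$ we may pass to the limit in \eqref{rel}.

The Kakutani--Fan--Glicksberg theorem \cite{Glicksberg} now gives $\kappa\in\Psi(\kappa)$. For this $\kappa$, both $e^tP_{t_+}(t)$ and $\Lambda$ solve $\partial_t\rho=\Delta(d\rho)+(1-\nu)\rho$ with the same initial value. They coincide, and \eqref{G} is solved.

(b) Take $R=0$. We shift time so that $s$ has mean zero, and start \eqref{Lam} from $Ke^{t-s}\one_T\le1$ at time $t=-5\tau$. Then the initial values and $F'$ depend continuously on the terrace, and the above convergence argument remains valid if the terrace varies along with $\kappa$.

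To a terrace in $\mck$ and $\kappa\in\mcn$ we assign the successor computed from $q=\nu\Lambda$. We claim that this map into $X$ is continuous and has a relatively compact range. At time $-\tau$, the function $\Lambda$ is the sum of $\one_{\hJ}$ and a Lipschitz function of $p$, so it is bounded in $BV$. Lemma~\ref{Llin}(a) then gives $\|\Lambda(t,\cdot+h)-\Lambda(t)\|_1\le C(\lambda)|h|^\gamma$ as long as $1-F\ge\lambda$. By \eqref{decay}, later times contribute at most $C\lambda^{1/C_0}$ to $z$. The deposits thus lie in a compact subset of $L_1$, and by $(*)$ they depend continuously on the data. In view of \eqref{succ}, the claim follows.

Compose this map with the metric projection onto $\mck$, and let $\mck_0\subset\mck$ be the closed convex hull of the resulting range. It is compact. Together with $\Psi$ we obtain a correspondence on $\mck_0\times\mcn$, and it has a fixed point by the same theorem. At this point \eqref{G} is solved. The successor therefore belongs to $\mck$ and is not changed by the projection.
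\end{proof}

\section{Iterating the Cycle}\label{S4}

\subsection{Reduction}

We first check that \eqref{G} describes one cycle of \eqref{1}-\eqref{3}.

\begin{lem}\label{Lred}
Suppose that, at some time, $u=0$, $v\ge v_c+\ell$ for $r<R-L$, $v=0$ for $r>R$, and $0<\inf_Tv\le\sup_Tv<v_c$. Put $s:=g^{-1}\ln(\sup_Tv/v)$ and assume that
\begin{equation}\label{sep}
\sigma<\min\{\tau,-\ln m-a_0\}\ ,\qquad Ce^{g\sigma}<v_c\ ,
\end{equation}
with $C$ large. Shift time so that this moment is $-A-g^{-1}\ln(v_c/\sup_Tv)$. Then, up to time $\sigma$, the radial weak solutions are exactly those given by the solutions to \eqref{G}, and $D(\Lambda)=0$ before time $-4\tau$. At time $\sigma$ the state has the same form as at the beginning, with $T'$ instead of $T$ and $v=e^{g\sigma}z$ on $T'$.
\end{lem}

\begin{proof}
No swarmer is born before time $-A$, so none dedifferentiates before time $0$. Thus $v=V(t+A-s)$ on $T$ for $t\le0$. All births on $T$ take place in $[-A,\sigma-A]$, and afterwards $v$ stays above the window for $r<R$.

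For $t\le-4\tau$, the biomass $U:=\int_0^Ae^au\,\rd a\ge\Lambda$ solves $\partial_tU=\Delta(D(\Lambda)U)+U+\xi(v)v$. The solution $U^0$ to the same equation without the Laplacian satisfies $U^0\le Ke^t\le1$. Hence $0\le D(\Lambda)U\le C(U-U^0)_+$, that is, $D(\Lambda)U=d\,(U-U^0)$ with $d\ge0$ bounded. Lemma~\ref{Llin}(a) gives $U=U^0$ and $D(\Lambda)=0$.

At time $-4\tau$ all swarmers have age at least $A-\ln K-\sigma\ge-\ln m-\sigma>a_0$. So \eqref{G} holds as long as $v<v_c$ for $r>R$. The derivation of \eqref{nu} and \eqref{decay} applies on that time interval. It gives $v(t)=\int_0^te^{g(t-t')}q\,\rd t'\le Ce^{g\sigma}<v_c$ for $r>R$, so the interval extends to time $\sigma$. The same bound shows that each solution to \eqref{G} defines a weak solution.
\end{proof}

The inoculum is a state of this form with $L=R=R_0$. Suppose we know that all its iterated successors, as well as the inoculum itself, satisfy $L\le\bar L$, \eqref{sep}, and
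\begin{equation}\label{small}
\sigma+g^{-1}\sup_{T'}|\ln z|\le\eta/3\ ,
\end{equation}
and that $v_c\ge C/\eta$. Then assertion (a) of Theorem~\ref{T1} follows. Indeed, Proposition~\ref{Pex}(a) and Lemma~\ref{Lred} yield a solution and describe all radial ones. Let $t_n^-$ and $t_n^+$ be the times $-4\tau$ and $\sigma$ of the $n$th cycle. Then
\[
t_{n+1}^--t_n^-=A+g^{-1}\ln\big(v_c/\sup\nolimits_{T'}z\big)>A\ ,
\]
so the solution is global and satisfies (ii) of Definition~\ref{D2}. Property (i) follows from Lemma~\ref{Lred} and the proof of Lemma~\ref{Lsupp}. On the $n$th ring we have $|\ln v(t_n^+)|\le g\eta/3$ and $\partial_t\ln v=g-\xi(v)+q/v$. The integral of $\xi(v)$ over $t\ge t_n^+$ is at most $g\delta$. That of $q/v$ is at most $\sum_{j\ge0}C/(v_ce^{jA})\le C/v_c$. This proves (iii).

In the same way, a terrace which is its own successor gives a periodic front: we shift its solution to \eqref{G} by $(n\Pi,nL)$, $n\in\mathbb{Z}$, where $\Pi:=A+g^{-1}\ln(v_c/\sup_{T'}z)$, and solve \eqref{2} at each $x$ starting from $v=0$.

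\subsection{Proof of Theorem~\ref{T1}}

By the finite speed of propagation, $L'$ and $\mcf$ are bounded by a constant depending only on $D$ and $K_0$. Let $\bar L$ exceed $M$ and twice this constant. We take $v_c$ so large that $g\delta\le1$, and recall that $K\to K_0$ as $\delta\to0$. The next lemma shows that delays do not accumulate.

\begin{lem}\label{Linv}
There are constants $C_2\ge C_1\ge\ln M$ such that, for large $g$, the property
\begin{equation}\label{inv}
s\le C_1/g\ \text{ for } r\le R-c_1L/4\ ,\qquad s\le C_2/g\ \text{ on } T
\end{equation}
is inherited by every successor.
\end{lem}

\begin{proof}
Put $Z:=\int_{\{F\le1/2\}}e^{-gt}F'\,\rd t\le1$. By \eqref{nu} and \eqref{decay}, $q\le CF'(1-F)^{1/C_0-1}$. As $e^{-gt}$ is decreasing, this gives $z\le CZ$ everywhere. On $\hJ(0)$ we have $q\ge cF'$ while $F\le1/2$, so $z\ge cZ$. Hence $s'\le C_1/g$ on $T'\cap\hJ(0)$ for a constant $C_1$ that does not depend on $s$, and we may assume $C_1\ge\ln M$.

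By \eqref{inv}, the set $\{s>C_1/g\}$ occupies a fraction at most $c_1/2$ of $T$. Thus $1-F\le c_1/2$ at time $C_1/g+\delta$. While $c_1/2\le1-F\le c_1$, we have $J(t)=J$ and $q\ge cF'$ on $J$. Consequently $z\ge ce^{-C_1-1}$ on $J$, and $s'\le(C_1+C)/g=:C_2/g$ on $T'$. Finally, \eqref{succ} shows that $T'\setminus\hJ(0)$ has width at most $CL'(C_2+1)/g$, which is less than $c_1L'/4$ for large $g$.
\end{proof}

The inoculum satisfies \eqref{inv}. Hence $g\sigma\le C_2+1$ in all generations. By \eqref{succ}, both \eqref{sep} and \eqref{small} hold for large $g$ and $v_c$, which proves (a). We turn to the widths.

\begin{lem}\label{Lwidth}
We have
\begin{equation}\label{area}
-C(L^2+\sigma)\le\frac{|T'|}{|T|}-\frac{K-1}{2}\le C(L^2+\sigma+\alpha)\ .
\end{equation}
For each $\eta'>0$ we have $|L'-\mcf(L)|\le\eta'L$ if $\alpha$ and $\sigma$ are small enough. The function $\mcf$ is continuous and non-decreasing, while $\mcf(L)/L$ decreases strictly from $(K_0-1)/2$ to $0$.
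\end{lem}

\begin{proof}
Use the coordinate $\zeta:=\pi r^2$ if $N=2$ and $\zeta:=x$ if $N=1$. Since $1\le\hL\le1+CL^2$ on $\hJ(0)$, \eqref{mom} shows that $|\hJ(0)|$ differs from $K|T|$ by at most $C(L^2+\sigma)|T|$. Up to the same error, the midpoints of $\hJ(0)$ and $T$ are the mean values of $\zeta$ with weights $\hL(0)$ and $e^{-s}\one_T$. By \eqref{W}, the difference of these mean values is $\int\hat W(0)\Delta\zeta/\int\hL(0)$. It vanishes if $N=1$ and lies between $0$ and $CL^2\le C\alpha|T|$ if $N=2$. With \eqref{succ}, this gives \eqref{area}. For $N=1$ and $s=0$, the same computation gives $\mcf(L)/L=(K_0-1)/2+O(L^2)$.

The second assertion now follows for small $L$. It remains to consider sequences with $L\to L_0>0$ and $\alpha,\sigma\to0$. By the energy estimates and uniqueness, $\hL(0,R+\cdot)$ then converges weakly to the solution that defines $\mcf(L_0)$. As $\one_{\hJ}\le\hL\le C\one_{\hJ}$, the endpoints of the supports converge too. This also proves that $\mcf$ is continuous. It is non-decreasing by comparison, and it is bounded.

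Let $L_1<L_2$ and substitute $x=L_iy$ in the two planar problems. The solutions $\Lambda_i$ then have the same initial value and solve $\partial_t\Lambda_i=L_i^{-2}\partial_y^2p_i+\Lambda_i$. By \eqref{W}, the function $Y:=L_1^{-2}W_1-L_2^{-2}W_2$ satisfies $\partial_y^2Y=e^{-t}(\Lambda_1-\Lambda_2)$, whence
\[
\partial_tY-d\,\partial_y^2Y=(L_1^{-2}-L_2^{-2})\,e^{-t}p_2\ge0\ ,\qquad d:=L_1^{-2}\,\frac{p_1-p_2}{\Lambda_1-\Lambda_2}\ .
\]
Since $\partial_tY$ and $\partial_y^2Y$ are bounded, we may replace $d$ by $d+\lambda$ at the cost of an error $O(\lambda)$, use the maximum principle for strong solutions \cite[Ch.~VII]{Lieberman}, and let $\lambda\to0$. Thus $Y\ge0$, and the support of $\Lambda_2$ is contained in that of $\Lambda_1$. Inside the smaller support the equation is uniformly parabolic, and near the final time $Y>0$ there by \eqref{low}. If the two right endpoints coincided at the final time, then $Y=\partial_yY=0$ at that point. Since the free boundary is Lipschitz, this would contradict Hopf's lemma. Hence $\mcf(L_1)/L_1>\mcf(L_2)/L_2$.
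\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(b), (c)]
Put $L_n:=R_n-R_{n-1}$, and note that $L_n/R_n\to0$ if $R_n\to\infty$. Let $K_0<3$. If $R_n\to\infty$, then Lemma~\ref{Lwidth} shows that $L_n$ eventually decays geometrically, which is absurd.

Let $K_0>3$. If $(R_n)$ were bounded, then $L_n\to0$, and by \eqref{area} the areas of the terraces would eventually grow geometrically. Hence $R_n\to\infty$, and $|L_{n+1}-\mcf(L_n)|\le\eta'L_n$ for large $n$. By Lemma~\ref{Lwidth}, $\mcf$ has a unique positive fixed point $L_*$. Put $L_\pm:=(1\pm\eta)L_*$. For small $\eta'$, the two monotonicity properties of $\mcf$ show that $|L'-\mcf(L)|\le\eta'L$ implies
\begin{align*}
(1+\eta')L&\le L'\le L_+ &&\text{for } L\le L_-\ ,\\
L_-&\le L'\le L_+ &&\text{for } L_-\le L\le L_+\ ,\\
L_-&\le L'\le(1-\eta')L &&\text{for } L_+\le L\le\bar L\ .
\end{align*}
This proves (b). For (c) we apply Proposition~\ref{Pex}(b) to the terraces that satisfy $L_-\le L\le L_+$ and \eqref{inv}. They form a closed convex subset of $X$, because \eqref{inv} amounts to upper bounds on differences of values of $s$.
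\end{proof}

\subsection{Proof of Theorem~\ref{T2}}

Now $g=1$, and we put $\ve:=|K-3|$ and $\bar L:=1$. Given any $\vt>0$, the choice of parameters in the theorem allows us to assume that
\begin{equation}\label{S}
\ve/\vt\le\delta\le\vt\ ,\qquad B\le\vt\ve B'\ \text{ on }(0,\ve/\vt)\ ,\qquad\int_0^{\vt\ve}B\,\rd t\ge\delta/\vt\ .
\end{equation}
Indeed, on $[0,\delta]$ the quantity $y:=V(t)-v_c$ is comparable to $v_ct$ and to $tV'$, and $B'/B\ge-1+V'\xi_*'(y)/\xi_*(y)$. By \eqref{flat}, the second condition holds if $\ve_0$ is small, and so does $\ve/\vt\le\delta$. Since $v_c\ve\ge\ve_1$, the integral in \eqref{S} stays bounded away from zero as $v_c\to\infty$, while $\delta\to0$.

We consider terraces with
\begin{equation}\label{M1}
L^2\le M_1\ve\ ,\qquad s\le M_1\ve\ ,
\end{equation}
where $M_1$ will be fixed later. The symbols $O$ and $o$ refer to $\vt\to0$ and may depend on $M_1$, whereas $c$ and $C$ do not. Note that $\sigma\le2\delta$. By \eqref{F} and \eqref{S},
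\begin{equation}\label{FF}
F\le\vt\ve F'\ \text{ on }(0,\ve/\vt)\ ,\qquad F(t)\ge\frac{c\,\delta}{\vt}\ \frac{|\{s\le t-\vt\ve\}|}{|T|}\ .
\end{equation}

These bounds force the swarm to stop abruptly. At $t_2:=(M_1+1)\ve$ we have $F\ge c\delta/\vt$. We can therefore define $t_0<t_1<t_2$ by
\[
F(t_0)=\sqrt\vt\,\ve\ ,\qquad F(t_1)=F(t_0)+C_3L^2\ .
\]
On $[t_0,t_2]$ we have $F'\ge\vt^{-1/2}$, hence $\nu-1\ge F'/(2C_0)$ and
\[
\Lambda(t)\le(1+CL^2)\,e^{-(F(t)-F(t_0))/(2C_0)}\ .
\]
For $t\ge t_2$ we have $\Lambda\le(1+CL^2)e^{2\delta}(1-c\delta/\vt)^{1/C_0}<1$. If the constant $C_3$ is large, then $\Lambda\le1$ for all $t\ge t_1$, and $e^{-t}w(t)$ no longer changes. Writing $w$ for $w(t_1)$, we conclude that
\begin{equation}\label{crude}
z=e^{-t_1}w\ ,\qquad1\le w\le1+CF(t_1)\ \text{ on }J\ ,\qquad s'\le CL^2+o(\ve)\ .
\end{equation}
In particular, \eqref{sep} and \eqref{small} hold. The constant in the bound on $s'$ does not depend on $M_1$, so the old delays are again forgotten. For thin terraces we can identify the deposit.

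\begin{lem}\label{Lshape}
If $\alpha\le\alpha_0$, then $w=1+\psi+o(\ve)$ uniformly on $J$, where $\psi:=\psi_{\hJ(0)}$.
\end{lem}

\begin{proof}
By \eqref{crude} we may assume that $L^2/\ve$ is bounded away from zero. Recall that $t_*=0$.

We first show that, uniformly for $t\in[0,t_1]$,
\begin{equation}\label{loc}
\nu(t)=F'(t)\,\big(k_t+o(1)\big)\ .
\end{equation}
Outside $J(t)$ we are free to define $\nu$ in this way. Let $k$ be bounded, non-decreasing, constant on either side of $\hJ(0)$, and $(C'/L)$-Lipschitz with $C'$ fixed. Let $\rho$ solve \eqref{lin} with $d=D(\Lambda)$ and $\rho(0)=kP_t(0)$, and write $\rho(t)=\hat kP_t(t)$ as in Lemma~\ref{Llin}(c). Take a bump function $\vp$ adapted to a subannulus of $\hJ(0)$ of width $\lambda L$. As $d\le CL^2$, the integrals $\int\rho\vp$ and $\int P_t\vp$ change by $O(t_1\lambda^{-2}|T|)$ during $[0,t]$. Since $P_t(0)\ge c$ on $\hJ(0)$, a weighted mean of $\hat k$ over the subannulus differs from the values of $k$ there by at most $C'\lambda+o(1)$. Now $\hat k$ is monotone and lies between $\inf k$ and $\sup k$, so $|\hat k-k|\le3C'\lambda+o(1)$ everywhere. Hence $\hat k=k+o(1)$. By the H\"older bound, the functions $k_t$ are uniformly approximated by differences of such functions $k$, and \eqref{loc} follows by comparison.

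We next consider the time $t_0$. As $\Phi(1+y)=y+O(y^2)$ for $y\ge0$, Lemma~\ref{Lswarm} gives $\Lambda(t_0)\le\hL(t_0)\le1+\psi+O(\ve^2)$, as well as $\Lambda(0)\ge1+\psi-O(\ve^2)$ on $\hJ(0)$. The corner of $\Phi$ at $1$ is convex, so $\Delta\Phi(1+\psi-\lambda)\ge-1-O(\ve)$ for every constant $\lambda>0$. For large $C'$, the function
\[
\big(1+\psi-C'(\ve^2+\ve t+F(t))\big)\,\one_{\hJ(0)}
\]
is thus a subsolution to \eqref{stefan} on $[0,t_0]$. Consequently, $\Lambda(t_0)\le1+\psi+o(\ve)$ everywhere, with equality on $\hJ(0)$.

On $[t_0,t_1]$ we put $G(t):=\int_{t_0}^tF'(t')k_{t'}\,\rd t'$ and $\zeta:=\psi-G$. Fix a small $\omega>0$. Mollifying in $r$ on a scale which is a small fixed multiple of $L$, we obtain $\tilde\zeta$ with
\[
|\tilde\zeta-\zeta|\le\omega\ve\ ,\quad|\partial_t\tilde\zeta+F'k_t|\le\omega F'\ ,\quad|\nabla\tilde\zeta|^2=O(\ve)\ ,\quad\Delta\tilde\zeta=O(1)\ .
\]
Let $\Theta$ be smooth, zero near the origin, and such that $0\le\Theta'\le1$, $|\Theta(y)-y|\le\omega\ve$, and $\Theta''=O(1/\ve)$. We set
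\[
\Lambda^+:=1+\Theta\big(\tilde\zeta+3\omega(\ve+F)\big)\ ,\qquad\Lambda^-:=\big(1+\tilde\zeta-3\omega(\ve+F)\big)\,\one_{\hJ(0)}\ .
\]
Then $\Lambda^-\le\Lambda\le\Lambda^+$ at time $t_0$. The function $\Phi(\Lambda^+)$ is smooth in $x$, and $\Delta\Phi(\Lambda^+)=O(1)$. The function $\Phi(\Lambda^-)$ vanishes near $\partial\hJ(0)$, and $\Delta\Phi(\Lambda^-)\ge-O(1)$. Since $F'\ge\vt^{-1/2}$, bounded terms are $o(F')$. With \eqref{loc} we get
\[
\Delta\Phi(\Lambda^+)+(1-\nu)\Lambda^+=-F'(k_t+o(1))\le-F'(k_t-2\omega)\le\partial_t\Lambda^+
\]
and, on $\hJ(0)$,
\[
\Delta\Phi(\Lambda^-)+(1-\nu)\Lambda^-\ge-F'(k_t+o(1))\ge-F'(k_t+2\omega)\ge\partial_t\Lambda^-\ .
\]
We apply the comparison principle and recall that $\omega$ is arbitrary. Thus $\Lambda(t_1)\le1+\psi-G(t_1)+o(\ve)$, with equality on $\hJ(0)$. Moreover, $w-\Lambda(t_1)=\int_0^{t_1}e^{t_1-t}\nu\Lambda\,\rd t\le G(t_1)+o(\ve)$, again with equality on $\hJ(0)$. This proves the assertion on $\hJ(0)$. On $J\setminus\hJ(0)$ it suffices to add that $\psi=0$ and $w\ge1$.
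\end{proof}

In the variable $y:=(R-r)/L$, we put
\[
Q(y):=\tfrac12(1-y)(2-y)\ ,\qquad\mce:=\sup_T|s-L^2Q|\ ,
\]
and denote by $\mce'$ the corresponding quantity for the successor.

\begin{lem}\label{Lrec}
If $\alpha\le\alpha_0$, then $\mce'\le\alpha^2+o(\ve)$ and
\[
\Big|\,\frac{L'}{L}-1-\frac{K-3}{2}+\frac{11}{6}L^2+\frac\alpha3\,\Big|\le C(\mce+\alpha^2)+o(\ve)\ .
\]
\end{lem}

\begin{proof}
In the variable $y$ we have $T=(0,1)$ and $J=(-L'/L,y_1)$ for some $y_1$. The two identities \eqref{mom} show that the endpoints of $J$ and of $\hJ(0)$ are within $C\alpha+O(\ve)$ of $-1$ and $2$. By Lemma~\ref{Lshape},
\[
w=1+\tfrac12L^2(y+1)(2-y)+O(\alpha\ve)+o(\ve)\quad\text{on }J\ .
\]
Restricting this to $y<0$ gives $\mce'=O(\alpha\ve)+o(\ve)$. By Young's inequality, $O(\alpha\ve)\le\alpha^2+o(\ve)$.

For fixed $\lambda>0$ we have $s\le\mce+\lambda L^2$ where $y\ge1-\lambda$. Hence \eqref{FF} gives $t_1\le\mce+o(\ve)$, and $|e^{t_1-s}-1+L^2Q|\le2\mce+o(\ve)$. The area element is proportional to $(1-\alpha y)\,\rd y$, so \eqref{mom} yields $\int_Jw\vp\,\rd y=K\int_0^1e^{t_1-s}\vp\,\rd y$ for
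\[
\vp:=(1-\alpha y)\big(2+\alpha^{-1}\ln(1-\alpha y)\big)\ ,
\]
which is to be read as $2-y$ if $N=1$. This function differs from $2-y+\alpha(y^2/2-2y)$ by at most $C\alpha^2$. Since $2-y$ vanishes at $y=2$, the position of $y_1$ only enters at second order. Up to an error $C(\mce+\alpha^2)+o(\ve)$, the identity thus reads
\[
\frac92+3\Big(\frac{L'}L-1\Big)+\frac{27}{8}L^2-\frac32\,\alpha=\frac92+\frac32\,(K-3)-\frac{17}{8}L^2-\frac52\,\alpha\ ,
\]
which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
We decrease $\alpha_0$ so that the terms $C\alpha^2$ occurring below are at most $\alpha/12$.

We first show that the terraces become thin. For $L<R$ put $\chi:=R^2/(R-L)^2$, and let $\chi'$ be the same ratio for the successor. We claim that, for $\chi$ in a compact subset of $(1,\infty)$, the difference $\chi-\chi'$ has a positive lower bound when $L^2+\sigma$ is small. Otherwise we pass to the limit $L^2+\sigma\to0$, $K\to3$ along a sequence and use the variable $\zeta:=r^2/(R-L)^2$. Then $T=(1,\chi)$ with $\chi=1+j$, and $\hJ(0)$ is an interval of length $3j$ whose right endpoint is at least $\chi^2$. Its left endpoint is at least $1-j+j^2>0$. By \eqref{mom}, $\ln\zeta$ has the same mean value over $\hJ(0)$ as over $T$. But $(\chi^2-3j,\chi^2)$ consists of the translates of $T$ by $j^2-j$, $j^2$, and $j^2+j$, and
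\[
(\zeta+j^2-j)(\zeta+j^2)(\zeta+j^2+j)>\zeta^3\ ,\qquad\zeta\ge1\ .
\]
This contradiction proves the claim.

The first successor of the inoculum has $\chi\le C$. Hence $\alpha\le\alpha_0$ after at most $n_0$ cycles, with $n_0$ independent of $M_1$. By \eqref{succ} and \eqref{crude}, we have $L^2,s\le M_2\ve$ during the first $n_0+1$ cycles, where $M_2\ge2$ depends on $M$ and $n_0$ but not on $M_1$.

Once $\alpha\le\alpha_0$, Lemma~\ref{Lrec} gives $1-C\alpha-O(\ve)\le L'/L\le1+O(\ve)$. The new ratio $\alpha'=L'/(R+L')$ therefore lies in $[\alpha/2,\alpha_0]$. All later terraces thus satisfy $\alpha\le\alpha_0$ and $\mce\le4\alpha^2+o(\ve)$, so that
\begin{equation}\label{rec}
\frac{L_{n+1}}{L_n}=1+\frac{K-3}{2}-\frac{11}{6}L_n^2-\theta_n\frac{L_n}{R_n}+o(\ve)\ ,\qquad\theta_n\in\Big[\frac14,\frac12\Big]\ .
\end{equation}
In particular, $L_{n+1}\le L_n$ whenever $L_n^2\ge\ve$. The bound $L_n^2\le M_2\ve$ therefore persists, and by \eqref{crude} so does \eqref{M1} with $M_1:=CM_2$. This closes the induction and proves (a).

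If $K<3$, then \eqref{rec} gives $L_{n+1}\le(1-\ve/3)L_n$, and $(R_n)$ is bounded. Let $K>3$. If $(R_n)$ were bounded, then $L_n\to0$, while \eqref{rec} would give $L_{n+1}>L_n$ for large $n$. Hence $R_n\to\infty$, and for large $n$
\[
L_{n+1}^2=L_n^2\,\Big(1+\frac{11}{3}\,(L_*^2-L_n^2)+o(\ve)\Big)\ .
\]
For small $\vt$, such a sequence enters the interval $|L^2-L_*^2|\le\eta L_*^2$ and remains there. This proves (b).

For (c), let $N=1$ and let $\mck$ consist of the terraces with
\[
|L^2-L_*^2|\le\eta L_*^2\ ,\qquad\operatorname{osc}_T\,(s-L^2Q)\le\eta'\ve\ .
\]
This set is closed and convex in $X$. Since $\inf s=\inf Q=0$, the oscillation lies between $\mce$ and $2\mce$. By Lemma~\ref{Lrec}, all successors belong to $\mck$ if $\eta'$ is small compared to $\eta$ and $\vt$ is small. Proposition~\ref{Pex}(b) completes the proof.
\end{proof}

\begin{rem}\label{R}
Both theorems concern asymptotic ranges of the parameters, and the numerical values used for the simulations in \cite{Ayati1} are not covered. We have not shown that weak solutions are unique, that the widths $R_n-R_{n-1}$ converge exactly, or that the rings are stable under non-radial perturbations. Finally, Lemma~\ref{Lmix} relies on the diffusion of the individual cohorts. Whether the pure drift suggested in \cite{LW2} can sustain a bull's-eye remains open.
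\end{rem}

\end{document}
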